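\documentclass[a4paper,10pt]{amsart}
\usepackage[a4paper,textwidth=15.5cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\mC}{\mathcal C}
\newcommand{\mD}{\mathcal D}
\newcommand{\mM}{\mathcal M}
\newcommand{\mO}{\mathcal O}
\newcommand{\mP}{\mathcal P}
\newcommand{\mS}{\mathcal S}
\newcommand{\mV}{\mathcal V}
\newcommand{\op}{\mathrm{op}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\Ch}{\mathrm{Ch}}
\newcommand{\Env}{\mathrm{Env}}
\newcommand{\Mul}{\mathrm{Mul}}
\newcommand{\Map}{\mathrm{Map}}
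\newcommand{\Fun}{\mathrm{Fun}}
\newcommand{\Alg}{\mathrm{Alg}}
\newcommand{\Enr}{\mathrm{Enr}}
\newcommand{\LMod}{\mathrm{LMod}}
\newcommand{\Op}{\mathrm{Op}_\infty}
\newcommand{\Cat}{\mathsf{Cat}_\infty}
\newcommand{\PreCat}{\mathrm{PreCat}_\infty}
\newcommand{\PrL}{\mathrm{Pr}^{\mathrm L}}
\newcommand{\tl}{\mathsf t}
\newcommand{\Un}{{\textstyle\int}}

\title{A short proof of the equivalence between enriched $\infty$-categories and weak actions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Heine's theorem that, for every non-symmetric $\infty$-operad $\mV$, the $\infty$-categories weakly left tensored over $\mV$ form a localization of the Gepner--Haugseng $\infty$-precategories enriched in $\mP\Env(\mV)$, with the complete ones as local objects. In particular, Lurie's enriched $\infty$-categories agree with those of Gepner--Haugseng.

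A morphism of $\mV^\otimes$ discards a final segment of its source, which we call its tail. We show that recording the tails of a chain of morphisms is a localization functor, and deduce the theorem from the description of $\infty$-categories as complete Segal spaces. The proof needs no enriched Yoneda embedding, no monoidal structure on quivers and no monadicity theorem.
\end{abstract}

\maketitle
\tableofcontents

\section{Motivation and overview}

Gepner and Haugseng \cite{GH} define an $\infty$-category enriched in $\mV$ as an algebra with many objects: it has a space of objects, morphism objects in $\mV$ and a coherent composition. Following Hinich, we call such an algebra an $\infty$-precategory, and an $\infty$-category if it is complete.

Most examples arise in another way, from an action of $\mV$ on an $\infty$-category $\mM$. Lurie \cite[\S 4.2.1]{HA} weakens the notion of action so that only the spaces
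\[
\Mul_\mM(v_1,\dots,v_n,x;y)
\]
of ``maps $v_1\otimes\dots\otimes v_n\otimes x\to y$'' are given. This makes sense for any non-symmetric $\infty$-operad $\mV$. For fixed $x,y\in\mM$ these spaces form a presheaf on the monoidal envelope $\Env(\mV)$. The weak action is an enrichment in Lurie's sense if all these presheaves are represented by objects of $\mV$.

Heine proved that the two approaches are equivalent. Let $\omega\LMod$ be the $\infty$-category of pairs of a small $\infty$-operad $\mV$ and a small $\infty$-category weakly left tensored over $\mV$. Let $\omega\PreCat$ be the $\infty$-category of pairs of a small $\infty$-operad $\mV$ and a small $\infty$-precategory enriched in $\mP\Env(\mV)$ with Day convolution. Let $\omega\Cat\subset\omega\PreCat$ consist of the complete ones. We give a new proof of the following result \cite[Theorems 1.5, 1.6 and 6.7]{Heine}.

\begin{theorem}[Theorem \ref{main}]\label{intro1}
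There is a functor
\[
\chi:\omega\LMod\to\omega\PreCat
\]
over the $\infty$-category of small $\infty$-operads such that $\chi(\mM)$ has space of objects $\mM^\simeq$, morphism objects $\Mul_\mM(-,x;y)$, and the composition of multimorphisms as its composition. It is fully faithful, its essential image is $\omega\Cat$, and it has a left adjoint $\mathrm L$. The unit $\mC\to\chi\mathrm L(\mC)$ is an equivalence if and only if $\mC$ is complete. An enriched functor with complete target is inverted by $\mathrm L$ if and only if it is fully faithful and surjective on objects.
\end{theorem}

\begin{theorem}[Proposition \ref{table}]\label{intro2}
For every small $\infty$-operad $\mV$ the equivalence $\omega\LMod_\mV\simeq\omega\Cat^\mV$ matches the following classes. In the rows that mention $\mP(\mV)$, and in the last row, $\mV$ is monoidal.
\begin{center}
\begin{tabular}{l|l}
weak action & Gepner--Haugseng $\infty$-category\\ \hline
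enriched in $\mV$ & enriched in $\mV$\\
pseudo-enriched in $\mV$ & enriched in $\mP(\mV)$\\
locally left tensored & enriched in $\mP\Env(\mV)$, tensored over $\mV$\\
left action & enriched in $\mP(\mV)$, tensored over $\mV$\\
closed left action & enriched in $\mV$, tensored over $\mV$
\end{tabular}
\end{center}
\end{theorem}

Since Theorem \ref{intro1} lets $\mV$ vary, the lax monoidality of $\chi$ on presentable modules follows formally (Corollary \ref{monoidal}).

We now explain the proof. A weak action is a functor $\mM^\circledast\to\mV^\otimes$. Like any functor, it is determined by the spaces of lifts of chains of composable morphisms in the base. The objects of $\mV^\otimes$ are words in the objects of $\mV$, and a morphism $f:b\to b'$ discards a final segment $\tl(f)$ of $b$. The axioms of a weak action say that the space of morphisms $(b,x)\to(b',y)$ over $f$ is $\Mul_\mM(\tl(f),x;y)$. So the lifts of a chain depend only on its list of tails.

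On the other side, a $\mP\Env(\mV)$-precategory is a presheaf with a Segal condition on an $\infty$-category $\Env(\mV)_\otimes$ of lists of words. We connect the two sides by functors
\[
\Delta_{/N\mV^\otimes}\ \subset\ \Ch(\mV^\otimes)\ \xrightarrow{\ \tau\ }\ \Env(\mV)_\otimes .
\]
Here $\Ch(\mV^\otimes)$ is the category of simplices enlarged by the natural transformations whose components have empty tail, and $\tau$ takes a chain to its tails. The main point is that $\tau$ is a localization (Theorem \ref{tau}). The presheaf of lifts therefore descends along $\tau$, and this is $\chi(\mM)$. Conversely, a Segal presheaf $\mC$ restricts to a Segal space over the nerve of $\mV^\otimes$, and its Rezk completion is $\mathrm L(\mC)$.

\subsubsection*{Overview}
Section \ref{defs} recalls both models and rephrases weak actions in terms of cartesian lifts. Section \ref{nerve} studies the presheaf of lifts over an arbitrary base. In Section \ref{tails} we construct $\tau$ and $\chi$. Section \ref{equiv} proves Theorems \ref{intro1} and \ref{intro2}, and Section \ref{mon} derives the monoidal statement.

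\subsubsection*{Related work}
Enriched $\infty$-categories were extracted from closed actions by Gepner--Haugseng \cite[\S 7.4]{GH}, who conjectured the comparison, and by Hinich \cite[\S 6.3]{Hinich}. Heine \cite{Heine} builds a Day convolution for generalized $\infty$-operads and an action of quivers, defines $\chi$ by endomorphism algebras, and proves a universal property of enriched presheaves by monadicity. That route also yields results on enriched functor $\infty$-categories and their description by left modules. We neither use nor reprove those results, and we construct $\chi$ independently of them. We take only definitions from \cite{Heine}, apart from the formal deduction in Section \ref{mon}.

Reutter--Zetto \cite{RZ} describe enriched $\infty$-categories as marked presentable modules, using Hinich's quivers and a monadicity theorem. They remark that a direct comparison with Lurie's model is possible from there.

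Segal presheaves are due to Gepner--Haugseng \cite[\S 4.5]{GH}, and we use them in the form given by Chu--Haugseng \cite{CH} and Haugseng \cite{Hau}. Restriction along a functor out of a category of simplices is the method by which Barwick \cite{Barwick} compares two models of $\infty$-operads. Section \ref{nerve} rests on the free fibrations of \cite{GHN}, and is close in spirit to Juran's passage from factorization systems to double $\infty$-categories \cite{Juran} and to Blom's straightening of arbitrary functors \cite{Blom}. For ordinary categories, viewing enrichment in presheaves as a grading of morphisms goes back to Wood \cite{Wood}.

\subsection{Notation and terminology}
We write $\mP(I)=\Fun(I^\op,\mS)$ and identify presheaves with right fibrations. All fibers are homotopy fibers. For a simplicial $\infty$-category $K_\bullet$ let $\Un K\to\Delta$ be the associated cartesian fibration. A morphism $([k],x)\to([l],y)$ of $\Un K$ consists of $\alpha:[k]\to[l]$ and $x\to\alpha^*y$. Besides Theorem \ref{segal} below, we use the following standard facts.

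\subsubsection{Nerves}\label{rezk}
Put $(NM)_k=\Map([k]^\op,M)$, so that an edge runs from vertex $1$ to vertex $0$. The functor $N:\Cat\to\mP(\Delta)$ is fully faithful, its essential image consists of the complete Segal spaces, and it has a left adjoint $h$. For a Segal space $Z$ the unit $Z\to NhZ$ is $\pi_0$-surjective on vertices and an equivalence on mapping spaces. A map of complete Segal spaces with these two properties is an equivalence \cite[\S\S 7, 14]{Rezk}, \cite{JT}.

\subsubsection{Localizations}\label{loc}
If $I\to J$ is the localization at a class $T$, then $\mP(J)\to\mP(I)$ is fully faithful, and its image consists of the presheaves inverting $T$. A functor with a fully faithful right adjoint is the localization at the components of the unit. If $K_\bullet\to K'_\bullet$ is a localization in each degree, then $\Un K\to\Un K'$ is the localization at the same morphisms \cite[Proposition 2.1.4]{HinichDK}. A map of cartesian fibrations that has a left adjoint on each fiber has a left adjoint relative to the base \cite[Proposition 7.3.2.6]{HA}.

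\subsubsection{Cartesian lifts}\label{kan}
Let $q:M\to B$ be a functor. \emph{Cancellation} is the fact that, if $g$ is $q$-cartesian, then $f$ is $q$-cartesian if and only if $gf$ is \cite[Proposition 2.4.1.7]{HTT}.

Let $I_0\subset I$ be a reflective full subcategory and $I\to B$ a functor. Suppose that $q$ has cartesian lifts of the images in $B$ of the components of the unit. Then restriction is an equivalence from the lifts $I\to M$ that send these components to cartesian morphisms to the lifts $I_0\to M$. This is a special case of \cite[Proposition 4.3.2.15]{HTT}. We also use the duals of both facts.

\section{Weakly tensored and weakly enriched $\infty$-categories}\label{defs}

In this section we recall the two sides of the comparison and introduce tails.

\subsection{Words and tails}

\begin{notation}
A map in $\Delta$ is inert if it is the inclusion of an interval, and active if it preserves the minimum and the maximum. Let $\Op$ be the $\infty$-category of small non-symmetric $\infty$-operads \cite[Definition 3.1.3]{GH}. We fix one, $p:\mV^\otimes\to\Delta^\op$, and put $B:=\mV^\otimes$.

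An object of $B$ over $[n]$ is a word $b=v_1\cdots v_n$ in objects of $\mV$. The empty word is $\emptyset$. A morphism $f:b\to b'$ lies over a map $|f|:[n']\to[n]$ of $\Delta$. It is active if $|f|$ is, and inert if it is $p$-cocartesian and $|f|$ is inert. The inert morphism over the interval $[i,j]\subset[n]$ has target $b|_{[i,j]}=v_{i+1}\cdots v_j$. By the operad axioms $\Map(b,\emptyset)$ is the set $[n]$, and for a concatenation $b'b''$ we have
\begin{equation}\label{concat}
\Map(b,b'b'')\simeq\Map(b,b')\times_{\Map(b,\emptyset)}\Map(b,b''),
\end{equation}
glued at the last vertex of $b'$ and the first vertex of $b''$.
\end{notation}

\begin{definition}
The \emph{tail} of $f:b\to b'$ is the word $\tl(f):=b|_{[\,|f|(n'),\,n\,]}$. We call $f$ \emph{tailless} if $|f|$ preserves the maximum, and a \emph{truncation} if $f$ is inert and $|f|$ preserves the minimum. Let $W\subset B$ be the wide subcategory of tailless morphisms. The empty word is a final object of $W$, and we write $\epsilon_b:b\to\emptyset$ for the tailless morphism.
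\end{definition}

\begin{notation}\label{env}
We recall the monoidal envelope \cite[\S 2.2.4]{HA}, \cite[\S A.1]{GH}. Consider the simplicial $\infty$-category
\[
G_k:=B\times_{\Delta^\op}(\Delta^\op)_{/[k]}.
\]
Its objects are pairs $(b,a)$ of a word of length $n$ and a map $a:[k]\to[n]$. The pairs with $a$ active form a reflective subcategory $E_k$, with reflection $(b,a)\mapsto b|_{[a(0),a(k)]}$. The reflections assemble to a map $G_\bullet\to E_\bullet$ of simplicial $\infty$-categories, naturally in $\mV$.

The simplicial $\infty$-category $E_\bullet$ is the monoidal $\infty$-category $E=\Env(\mV)$. Here $E=E_1$ consists of words and active morphisms, the tensor product is concatenation, and $E_k\simeq E^k$ by cutting $b$ at the points $a(i)$. We put $E_\otimes:=\Un E_\bullet$.
\end{notation}

\subsection{Weak actions}

\begin{definition}[{\cite[\S 3.1]{Heine}}]\label{weak}
A functor $q:\mM^\circledast\to B$, with fiber $\mM$ over $\emptyset$, is a \emph{weakly left tensored $\infty$-category} if the following hold:
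\begin{enumerate}
\item inert tailless morphisms have $q$-cocartesian lifts;
\item the resulting functors $\mM^\circledast_{[n]}\to B_{[n]}\times\mM$ are equivalences;
\item the $q$-cocartesian lifts of the morphisms $\epsilon_b$ are $q$-cartesian.
\end{enumerate}
We write objects of $\mM^\circledast$ as pairs $(b,x)$ with $x\in\mM$. A morphism in $\omega\LMod$ is a commutative square that covers a map of $\infty$-operads and preserves the lifts in (1).
\end{definition}

\begin{lemma}\label{cart}
A functor $q:\mM^\circledast\to B$ is weakly left tensored if and only if
\begin{enumerate}
\item[(a)] every tailless $w:b\to b'$ has $q$-cartesian lifts, and $w^*:\mM^\circledast_{b'}\to\mM^\circledast_b$ is essentially surjective;
\item[(b)] the $q$-cartesian lifts of inert tailless morphisms are $q$-cocartesian.
\end{enumerate}
In this case each $w^*$ is an equivalence. A square covering a map of $\infty$-operads is a morphism of $\omega\LMod$ if and only if it preserves cartesian lifts of tailless morphisms.
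\end{lemma}

\begin{proof}
Let $q$ be weakly left tensored. By (2) and (3), $\epsilon_b$ has cartesian lifts $(b,x)\to x$, and $\epsilon_b^*$ is an equivalence. For tailless $w:b\to b'$ we have $\epsilon_b=\epsilon_{b'}w$. So $(b,x)\to x$ factors through a morphism $(b,x)\to(b',x)$ over $w$, which is cartesian by cancellation. Since $w^*\epsilon_{b'}^*\simeq\epsilon_b^*$, the functor $w^*$ is an equivalence. If $w$ is inert, the cocartesian transport is left adjoint to $w^*$ and hence inverse to it. This gives (b).

Conversely, by (a) every object over $b$ is the source of a cartesian lift of any tailless $b\to b'$. With (b) this gives (1) and (3). The functor in (2) is fully faithful by (3), and it hits $(b,x)$ at $\epsilon_b^*x$.

Finally, the lifts in (1) are exactly the cartesian lifts of inert tailless morphisms. A functor that preserves the cartesian lifts of all $\epsilon_b$ preserves those of all tailless morphisms, by cancellation.
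\end{proof}

It follows that $\omega\LMod\to\Op$ is a cartesian fibration, with transport given by pullback.

\begin{remark}\label{mul}
For a word $t$ let $\Mul_\mM(t,x;y)$ be the space of morphisms $(t,x)\to y$ over the truncation $t\to\emptyset$. Active morphisms are tailless, and precomposition with their cartesian lifts makes $\Mul_\mM(-,x;y)$ a presheaf on $E$.

For any $f:b\to b'$, the composite $\epsilon_{b'}f$ factors as the inert tailless morphism $b\to\tl(f)$ followed by the truncation to $\emptyset$. Composing with the cartesian morphism $(b',y)\to y$ and with the cocartesian morphism $(b,x)\to(\tl(f),x)$ gives equivalences
\begin{equation}\label{homs}
\Map_f\big((b,x),(b',y)\big)\xrightarrow{\ \simeq\ }\Map_{\epsilon_{b'}f}\big((b,x),y\big)\xleftarrow{\ \simeq\ }\Mul_\mM(\tl(f),x;y).
\end{equation}
In particular, an element of $\Mul_\mM(t',x;y)$ determines a lift $(tt',x)\to(t,y)$ of the truncation $tt'\to t$. Composition with this lift is the composition of multimorphisms
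\[
\Mul_\mM(t,y;z)\times\Mul_\mM(t',x;y)\to\Mul_\mM(tt',x;z).
\]
\end{remark}

\subsection{Enriched $\infty$-precategories}

Let $\Delta^\op_X\to\Delta^\op$ be the left fibration classifying $[k]\mapsto X^{k+1}$. An $\infty$-precategory with space of objects $X$, enriched in a given $\infty$-operad, is a $\Delta^\op_X$-algebra in that $\infty$-operad \cite{GH}. As in \cite{Heine}, we order composition as $\mC(y,z)\otimes\mC(x,y)\to\mC(x,z)$.

\begin{definition}
Let $E$ be a small monoidal $\infty$-category. For a presheaf $\mC$ on $E_\otimes$ write $\mC_0$ for its value at the unique object over $[0]$. We call $\mC$ a \emph{Segal presheaf} if the maps
\[
\mC(t_1,\dots,t_k)\to\mC(t_1)\times_{\mC_0}\dots\times_{\mC_0}\mC(t_k)
\]
are equivalences for all $t_1,\dots,t_k\in E$.
\end{definition}

\begin{theorem}[{\cite[\S 5]{Hau}, \cite[Corollaries 2.5.2 and 2.6.12]{CH}; see also \cite[\S 4.5]{GH}}]\label{segal}
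The $\infty$-category of small $\mP(E)$-precategories is equivalent to that of Segal presheaves on $E_\otimes$, naturally in monoidal functors of $E$. The space of objects is $\mC_0$. The morphism object $\mC(x,y)$ sends $t$ to the fiber of $\mC(t)$ over source $x$ and target $y$. Composition is given by the maps $\mC(t,t')\to\mC(t\otimes t')$.
\end{theorem}

This theorem does not involve actions. It restates the universal property of Day convolution, by which a $\Delta^\op_X$-algebra in $\mP(E)$ is a functor $\Delta^\op_X\times_{\Delta^\op}(E_\otimes)^\op\to\mS$ satisfying a product condition.

From now on we identify $\omega\PreCat\to\Op$ with the cartesian fibration whose fiber over $\mV$ consists of the Segal presheaves on $\Env(\mV)_\otimes$, with transport given by restriction.

\begin{definition}
The underlying Segal space of $\mC$ is its restriction along the unit $\Delta\to E_\otimes$. We call $\mC$ \emph{complete} if this Segal space is complete. A map $\mC\to\mD$ is \emph{fully faithful} if it is an equivalence on all morphism objects, and \emph{surjective on objects} if $\pi_0\mC_0\to\pi_0\mD_0$ is surjective.
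\end{definition}

\begin{remark}\label{ffes}
A map between complete Segal presheaves that is fully faithful and surjective on objects is an equivalence. Indeed, it is an equivalence on spaces of objects by \ref{rezk}, hence over $[1]$ by full faithfulness, and hence everywhere by the Segal condition.
\end{remark}

\section{A universal property of the presheaf of lifts}\label{nerve}

In this section $B$ is any small $\infty$-category and $W\subset B$ is a subcategory containing all equivalences. A \emph{$W$-fibration} is a functor $M\to B$, with $M$ small, that has cartesian lifts of all morphisms of $W$.

\begin{notation}
A \emph{chain} of length $k$ is a functor $\sigma:[k]^\op\to B$, drawn as $\sigma_0\leftarrow\dots\leftarrow\sigma_k$. Let $\Ch_k(B)\subset\Fun([k]^\op,B)$ be the wide subcategory of natural transformations with components in $W$, and put $\Ch(B):=\Un\Ch_\bullet(B)$.

The cartesian morphisms of $\Ch(B)$ form the category of simplices $\Delta_{/NB}$. Restriction gives a colimit-preserving functor
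\[
r:\mP(\Ch(B))\to\mP(\Delta_{/NB})\simeq\mP(\Delta)_{/NB}.
\]
The fiber of $(rF)_k$ over $\sigma$ is $F(\sigma)$. We call $F$ \emph{Segal} if $rF$ is a Segal space. Equivalently, each $F(\sigma)$ is the iterated fiber product of the values of $F$ on the arrows of $\sigma$ over its values on the vertices.
\end{notation}

\begin{construction}
For a $W$-fibration $M\to B$, form $\Ch(M)$ using the cartesian lifts of morphisms of $W$. Applying \ref{kan} to $[k]^\op\times\{n\}\subset[k]^\op\times[n]$ shows that each $\Ch_k(M)\to\Ch_k(B)$ is a right fibration. Hence so is $\Ch(M)\to\Ch(B)$. Let $\Phi(M)$ be the corresponding presheaf. Then $\Phi(M)(\sigma)$ is the space of lifts of $\sigma$ to $M$, and $r\Phi(M)=NM$.
\end{construction}

\begin{definition}
View a morphism $w:b\to b'$ of $W$ as a chain of length $1$. There is a morphism $w\to b'$ in $\Ch(B)$ over $[1]\to[0]$, with components $(\id,w)$. For a presheaf $F$ it induces a map $F(b')\to F(w)$, written $x\mapsto x_w$. So $x_w$ is an edge $w^*x\to x$ of $rF$ over $w$. We call the edges of this form \emph{marked}.
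\end{definition}

The marked edges of $r\Phi(M)=NM$ are exactly the cartesian lifts of morphisms of $W$.

\begin{proposition}\label{universal}
Let $F\in\mP(\Ch(B))$ and let $M\to B$ be a $W$-fibration. Then $r$ induces an equivalence
\[
\Map(F,\Phi(M))\xrightarrow{\ \simeq\ }\Map'_{/NB}(rF,NM),
\]
where $\Map'$ is the subspace of maps that send marked edges to cartesian morphisms.
\end{proposition}

\begin{proof}
Maps of presheaves preserve marked edges, so $r$ lands in $\Map'$. Every marked edge of a colimit comes from one of its terms. Hence both sides turn colimits in $F$ into limits, and we may assume that $F$ is represented by a chain $\sigma:[k]^\op\to B$.

Let $Q$ be the full subcategory of the comma $\infty$-category $B\downarrow\sigma$ spanned by the pairs $(i,\,b\to\sigma_i)$ whose arrow lies in $W$. The projection $Q\to B$ is a $W$-fibration, with cartesian lifts given by precomposition. The functor $s:[k]^\op\to Q$, $i\mapsto(i,\id)$, lifts $\sigma$ and so classifies a map $F\to\Phi(Q)$.

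This map is an equivalence. Indeed, a lift to $Q$ of a chain $\sigma'$ of length $l$ consists of a map $\alpha:[l]\to[k]$ and a transformation $\sigma'\to\sigma\alpha$ with components in $W$. That is a morphism $\sigma'\to\sigma$ of $\Ch(B)$.

It remains to show that restriction along $s$ identifies the functors $Q\to M$ over $B$ that preserve cartesian lifts of morphisms of $W$ with the lifts of $\sigma$. The functor $s$ is fully faithful and right adjoint to the projection $Q\to[k]^\op$. The unit $(i,\,b\to\sigma_i)\to(i,\id)$ is a cartesian lift of a morphism of $W$. By cancellation, a functor preserves all such lifts as soon as it sends the units to cartesian morphisms. Now apply \ref{kan}.
\end{proof}

For $f:a\to b$ let $F(f)_{x,y}$ be the fiber of $F(f)$ over source $x\in F(a)$ and target $y\in F(b)$.

\begin{lemma}\label{compose}
Let $F$ be Segal, let $w:b\to b'$ be in $W$ and let $x\in F(b')$.
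\begin{enumerate}
\item For $g:b'\to c$, precomposition with $x_w$ is the map $F(g)_{x,y}\to F(gw)_{w^*x,y}$ induced by the morphism $(\id,w):gw\to g$ of $\Ch_1(B)$.
\item For $f:a\to b$, postcomposition with $x_w$ is left inverse to the map $F(wf)_{z,x}\to F(f)_{z,w^*x}$ induced by the morphism $(w,\id):f\to wf$ of $\Ch_1(B)$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1): Map the chain $c\leftarrow b'\leftarrow b$ to $g$ over the surjection $[2]\to[1]$ that identifies $1$ and $2$, with components $(\id,\id,w)$. Pulling back $e\in F(g)_{x,y}$ gives, naturally in $e$, a $2$-simplex whose edges $01$, $12$, $02$ are $e$, $x_w$, $(\id,w)^*e$.

(2): Map the chain $b'\leftarrow b\leftarrow a$ to $wf$ over the surjection that identifies $0$ and $1$, with components $(\id,w,\id)$. Pulling back $e\in F(wf)_{z,x}$ gives a $2$-simplex whose edges $01$, $12$, $02$ are $x_w$, $(w,\id)^*e$, $e$.
\end{proof}

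\section{Turning chains into tails}\label{tails}

In this section we construct $\chi$. We return to $B=\mV^\otimes$, with $W$ the tailless morphisms, and write $\Ch=\Ch(B)$.

\subsection{The tail localization}

\begin{notation}
Sending $f:b\to b'$ to $b$ with the two vertices $|f|(n')\le n$ defines a functor $\Ch_1\to G_1$, because tailless morphisms preserve maxima. Composing with $G_1\to E$ makes the tail a functor $\tl:\Ch_1\to E$. Let $\tl_k:\Ch_k\to E^k$ take a chain to the tails of its $k$ arrows. Let $T$ be the class of morphisms in the fibers $\Ch_k$ that are inverted by $\tl_k$. For $k=0$ this is all of $W$.

Let $D_k\subset\Ch_k$ be the full subcategory of chains of truncations. These form a simplicial $\infty$-category $D_\bullet$.
\end{notation}

\begin{theorem}\label{tau}
There is a functor $\tau:\Ch\to E_\otimes$ over $\Delta$, natural in $\mV\in\Op$, such that
\begin{enumerate}
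\item $\tau$ is $\tl_k$ on the fiber over $[k]$, and it preserves the cartesian morphisms of $\Un D$;
\item $\tau$ is the localization at $T$;
\item a presheaf $\mC$ on $E_\otimes$ is a Segal presheaf if and only if $\tau^*\mC$ is Segal.
\end{enumerate}
\end{theorem}

We prepare the proof with two lemmas.

\begin{lemma}\label{reflect}
The functor $\theta:\Ch_k\to W\times E^k$, $\sigma\mapsto(\sigma_0,\tl_k\sigma)$, restricts to an equivalence on $D_k$. Under this equivalence $\theta$ is left adjoint to the inclusion $D_k\subset\Ch_k$. Hence $\tl_k$ has a fully faithful right adjoint
\[
c(t_1,\dots,t_k)=(\emptyset\leftarrow t_1\leftarrow t_1t_2\leftarrow\dots\leftarrow t_1\cdots t_k).
\]
\end{lemma}

\begin{proof}
Concatenation of words shows that $\theta|_{D_k}$ is essentially surjective. So for the first two claims it suffices to prove, for $\sigma\in\Ch_k$ and $\delta\in D_k$, that
\[
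\Map(\sigma,\delta)\to\Map_W(\sigma_0,\delta_0)\times\Map_{E^k}(\tl_k\sigma,\tl_k\delta)
\]
is an equivalence. The left side is an iterated fiber product over the arrows of the chains, so by induction we may assume $k=1$.

Then $\delta_1$ is the concatenation of $\delta_0$ and $\tl(\delta)$. Fix a tailless $u:\sigma_0\to\delta_0$. The fiber of $\Map(\sigma,\delta)$ over $u$ consists of the tailless morphisms $\sigma_1\to\delta_1$ whose composite to $\delta_0$ is identified with $\sigma_1\to\sigma_0\to\delta_0$. By \eqref{concat}, these are the morphisms $\sigma_1\to\tl(\delta)$ whose underlying map in $\Delta$ sends the minimum and the maximum to the two endpoints of $\tl(\sigma)$. By the inert--active factorization, these are the active morphisms $\tl(\sigma)\to\tl(\delta)$.

The last claim follows because $\emptyset$ is final in $W$.
\end{proof}

\begin{lemma}\label{simplicial}
The functors $\tl_k:D_k\to E^k\simeq E_k$ assemble to a map $\lambda:D_\bullet\to E_\bullet$ of simplicial $\infty$-categories, naturally in $\mV$.
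\end{lemma}

\begin{proof}
Let $D_k^+$ be the $\infty$-category of chains of truncations $\delta_0\leftarrow\dots\leftarrow\delta_k\leftarrow b$. Its morphisms are the natural transformations that are tailless at $\delta_0,\dots,\delta_k$, with no condition at $b$. It is simplicial in the first $k+1$ terms.

Send such a chain to $(b,a)$, where $a(i)$ is the length of $\delta_i$. This defines a map $D^+_\bullet\to G_\bullet$. For the final $\infty$-operad $B=\Delta^\op$ it is an isomorphism of ordinary categories. For general $B$, truncations are $p$-cocartesian, so the dual of \ref{kan} gives $D_k^+(B)\simeq B\times_{\Delta^\op}D_k^+(\Delta^\op)$. Hence $D^+_\bullet\simeq G_\bullet$.

Forgetting $b$ is a map $D_\bullet^+\to D_\bullet$. In each degree it has a fully faithful right adjoint, given by $b=\delta_k$, so it is a localization. The composite $D_k^+\simeq G_k\to E_k\simeq E^k$ takes a chain to the words $b|_{[a(i-1),a(i)]}$. So it inverts the units, and on $D_k$ it is $\tl_k$. By the universal property of localization, applied to diagrams indexed by $\Op\times\Delta^\op$, the map $D^+_\bullet\to E_\bullet$ factors uniquely through $D_\bullet$.
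\end{proof}

\begin{proof}[Proof of Theorem \ref{tau}]
By Lemma \ref{reflect} and \ref{loc}, the inclusion $\Un D\subset\Ch$ has a left adjoint $\rho$ relative to $\Delta$, whose units lie in $T$. Put $\tau:=(\Un\lambda)\circ\rho$. Then (1) holds, and $\tau$ inverts $T$.

Under $\theta$, the functor $\lambda_k$ is the projection $W\times E^k\to E^k$, which has a fully faithful right adjoint. So $\Un\lambda$ is the localization at the morphisms of $T$ that lie in $\Un D$. Since $\rho$ is the localization at its units, (2) follows.

Thus $\tau$ is given by the equivalences $\Ch[T^{-1}]\leftarrow(\Un D)[T^{-1}]\to E_\otimes$. Maps of $\infty$-operads preserve $T$, so these equivalences, and hence $\tau$, are natural in $\mV$.

For (3), the restrictions of a unit $\sigma\to\rho\sigma$ to the vertices and to the $k$ arrows of $\sigma$ lie in $T$. So $\tau^*\mC$ satisfies the Segal condition at $\sigma$ if and only if it does so at $\rho\sigma$. By (1), the latter is the Segal condition for $\mC$ at $\tl_k\sigma$. Finally, $\tl_k$ is essentially surjective.
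\end{proof}

\subsection{The comparison functor}

By Lemma \ref{cart}, a weakly left tensored $\infty$-category $\mM^\circledast\to B$ is a $W$-fibration. We write $\Phi(\mM)$ for its presheaf of lifts.

\begin{lemma}\label{inverts}
The presheaf $\Phi(\mM)$ inverts $T$.
\end{lemma}

\begin{proof}
Since $\Phi(\mM)$ is Segal, it suffices to treat chains of length $0$ and $1$. For length $0$, each $w^*$ is an equivalence by Lemma \ref{cart}. For length $1$, by Lemma \ref{reflect} it suffices to invert the unit $f\to c(\tl(f))$ for every $f:b\to b'$. This unit factors as
\[
f\xrightarrow{\ (\epsilon_{b'},\,\id)\ }\epsilon_{b'}f\xrightarrow{\ (\id,\,i)\ }c(\tl(f)),
\]
where $i:b\to\tl(f)$ is inert and tailless. By the case of length $0$, we may work on the fibers over a fixed source and target. There, by Lemma \ref{compose}, the first morphism induces a right inverse of the first equivalence in \eqref{homs}. The second morphism induces the second equivalence in \eqref{homs}.
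\end{proof}

\begin{construction}\label{chi}
By Theorem \ref{tau} and Lemma \ref{inverts} there is a unique Segal presheaf $\chi(\mM)$ on $E_\otimes$ with
\[
\tau^*\chi(\mM)\simeq\Phi(\mM).
\]
By Lemma \ref{cart}, the right fibration $\Ch(\mM^\circledast)\to\Ch(B)$ is functorial on $\omega\LMod$, and it commutes with pullback along maps of $\infty$-operads. Since $\tau^*$ is fully faithful and natural in $\mV$, we obtain a map
\[
\chi:\omega\LMod\to\omega\PreCat
\]
of cartesian fibrations over $\Op$.
\end{construction}

\begin{proposition}\label{describe}
The $\infty$-precategory $\chi(\mM)$ has space of objects $\mM^\simeq$, morphism objects $\Mul_\mM(-,x;y)$, and the composition of Remark \ref{mul}. Its underlying Segal space is $N\mM$. In particular, it is complete.
\end{proposition}

\begin{proof}
By Theorem \ref{tau}(1), $\chi(\mM)(t_1,\dots,t_k)$ is the space of lifts of the chain $c(t_1,\dots,t_k)$, and the simplicial operators are computed in $D_\bullet$. For $k=0$ this is $\mM^\simeq$. For $k=1$ it is the space of lifts of the truncation $t\to\emptyset$, whose fibers are the spaces $\Mul_\mM(t,x;y)$. By Lemma \ref{compose}(1), active morphisms act on them as in Remark \ref{mul}. For $k=2$, the inner face composes the lifts $(tt',x)\to(t,y)\to z$.

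The constant chains at $\emptyset$ form a cartesian section of $\Un D$. It is sent by $\tau$ to the unit, the unique cartesian section of $E_\otimes$. The lifts of these chains form $N\mM$.
\end{proof}

\section{The equivalence}\label{equiv}

In this section we prove the main theorem.

\begin{theorem}\label{main}
The functor $\chi:\omega\LMod\to\omega\PreCat$ is fully faithful, has essential image $\omega\Cat$, and has a left adjoint $\mathrm L$ relative to $\Op$. The unit $\mC\to\chi\mathrm L(\mC)$ is fully faithful and surjective on objects, and it is an equivalence if and only if $\mC$ is complete. A morphism of $\omega\PreCat^\mV$ with complete target is inverted by $\mathrm L$ if and only if it is fully faithful and surjective on objects.
\end{theorem}

We first record what the theorem says about special kinds of weak actions. The proof of the theorem follows Lemma \ref{L} and does not use this discussion.

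\begin{definition}
Let $\mM^\circledast\to\mV^\otimes$ be weakly left tensored.
\begin{itemize}
\item It is \emph{enriched in $\mV$} if each presheaf $\Mul_\mM(-,x;y)$ is represented by a word of length one.
\item For $\mV$ monoidal, it is \emph{pseudo-enriched} if these presheaves invert the morphisms $v_1\cdots v_n\to v_1\otimes\dots\otimes v_n$ for $n\ge0$.
\item An element $\alpha\in\Mul_\mM(v,x;x')$, with $v\in\mV$, \emph{exhibits a tensor} if composition with $\alpha$ is an equivalence $\Mul_\mM(t,x';y)\to\Mul_\mM(tv,x;y)$ for all $t$ and $y$. We call $\mM$ \emph{locally left tensored} if all pairs $v,x$ have a tensor.
\item For $\mV$ monoidal, it is a \emph{left action} if $q$ has cocartesian lifts of all $p$-cocartesian morphisms. A \emph{linear} functor is one that preserves these lifts. The action is \emph{closed} if each $(-)\otimes x:\mV\to\mM$ has a right adjoint.
\end{itemize}
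In a $\mP(E)$-precategory $\mC$, a morphism $v\to\mC(x,x')$ exhibits a tensor if composition induces equivalences $\mC(x',y)\to[v,\mC(x,y)]$ for all $y$. Here $[v,-]$ is right adjoint to $(-)\otimes v$. We call $\mC$ \emph{tensored over $\mV$} if all these tensors exist.
\end{definition}

\begin{proposition}\label{table}
The equivalence $\omega\LMod_\mV\simeq\omega\Cat^\mV$ matches the classes listed in Theorem \ref{intro2}. Between left actions, the linear functors correspond to the enriched functors that preserve tensors.
\end{proposition}

\begin{proof}
We use Proposition \ref{describe} throughout. The $\infty$-operad $\mV$ is the full suboperad of $\mP(E)$ on the presheaves represented by words of length one. This gives the first row.

If $\mV$ is monoidal, $\otimes:E\to\mV$ is a monoidal left adjoint of the inclusion. Restriction along it identifies $\mP(\mV)$ with the full suboperad of $\mP(E)$ on the presheaves inverting the units $v_1\cdots v_n\to v_1\otimes\dots\otimes v_n$. This gives the second row. In both cases the underlying Segal space is unchanged.

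Since $[v,P](t)=P(tv)$, the two notions of tensor agree. This gives the third row.

For the fourth row we check that a weak action is a left action if and only if it is pseudo-enriched and locally left tensored (compare \cite[Proposition 4.2.1.26]{HA}). Every $p$-cocartesian morphism is a composite of truncations $bv\to b$ and a tailless $p$-cocartesian morphism $w$. We treat the two kinds separately.

A cocartesian lift of $w:b\to b'$, followed by that of $\epsilon_{b'}$, is the cocartesian lift of $\epsilon_b$. So it is cartesian, by cancellation. By \eqref{homs}, the cartesian lifts of $w$ are cocartesian if and only if the presheaves $\Mul_\mM(-,x;y)$ invert $\tl(gw)\to\tl(g)$ for all $g$. As $w$ and $g$ vary, these are exactly the active $p$-cocartesian morphisms. So all $w$ have cocartesian lifts if and only if $\mM$ is pseudo-enriched.

An element $\alpha\in\Mul_\mM(v,x;x')$ determines a lift $(bv,x)\to(b,x')$ for every word $b$. By \eqref{homs}, these lifts are all cocartesian if and only if $\alpha$ exhibits a tensor. Conversely, in a left action let $\alpha$ be the cocartesian lift of the truncation $v\to\emptyset$. The composites $bv\to b\to\emptyset$ and $bv\to v\to\emptyset$ agree. So the cocartesian lift of $bv\to b$ is the one determined by $\alpha$, and $\alpha$ exhibits a tensor.

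This proves the fourth row. It also proves the claim about functors, since morphisms of $\omega\LMod$ always preserve the lifts of the morphisms $w$. Finally, in a left action $\Mul_\mM(v,x;y)\simeq\Map_\mM(v\otimes x,y)$. So the action is closed if and only if it is enriched in $\mV$, which gives the fifth row.
\end{proof}

We now construct the left adjoint. For a Segal presheaf $\mC$ on $E_\otimes$, Theorem \ref{tau} shows that $r\tau^*\mC$ is a Segal space over $NB$. Put
\[
\mathrm L(\mC)^\circledast:=h(r\tau^*\mC)\longrightarrow hNB=B .
\]

\begin{lemma}\label{L}
The functor $\mathrm L(\mC)^\circledast\to B$ is weakly left tensored. Its cartesian lifts of tailless morphisms are, up to equivalence, the images of the marked edges of $r\tau^*\mC$.
\end{lemma}

\begin{proof}
Put $F=\tau^*\mC$. By \ref{rezk}, every object of $\mathrm L(\mC)^\circledast$ over $b$ comes from a point of $F(b)$, and the space of morphisms $x\to y$ over $f$ is $F(f)_{x,y}$. Let $w:b\to b'$ be tailless and let $x\in F(b')$.

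For every $f:a\to b$ we have $\tl(wf)=\tl(f)$, so $(w,\id):f\to wf$ lies in $T$ and is inverted by $F$. By Lemma \ref{compose}(2), postcomposition with $x_w$ is an equivalence. So $x_w$ is cartesian. The transport $w^*$ is essentially surjective because $F(b')\to F(b)$ is an equivalence.

If $w$ is also inert, then $\tl(gw)\to\tl(g)$ is an equivalence for every $g:b'\to c$. So $(\id,w):gw\to g$ lies in $T$, and $x_w$ is cocartesian by Lemma \ref{compose}(1). Now apply Lemma \ref{cart} and the uniqueness of cartesian lifts.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $\chi$ is a map of cartesian fibrations over $\Op$, by \ref{loc} it suffices to prove the theorem on the fiber over $\mV$. For a Segal presheaf $\mC$ there are equivalences, natural in $\mM\in\omega\LMod_\mV$,
\[
\Map(\mC,\chi(\mM))\simeq\Map(\tau^*\mC,\Phi(\mM))\simeq\Map'_{/NB}(r\tau^*\mC,N\mM^\circledast)\simeq\Map_{\omega\LMod_\mV}(\mathrm L(\mC),\mM).
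\]
The first holds by Theorem \ref{tau} and the second by Proposition \ref{universal}. The third comes from $h\dashv N$ and Lemmas \ref{L} and \ref{cart}. Hence $\mathrm L$ is left adjoint to $\chi$.

For $\mC=\chi(\mM)$ we have $r\tau^*\mC=N\mM^\circledast$, and the counit is the equivalence $hN\mM^\circledast\simeq\mM^\circledast$. So $\chi$ is fully faithful.

The functor $r\tau^*$ sends the unit $\eta:\mC\to\chi\mathrm L(\mC)$ to the Rezk completion $r\tau^*\mC\to Nh(r\tau^*\mC)$. Take fibers over $\emptyset$ and over the truncations $t\to\emptyset$. By \ref{rezk}, $\eta$ is surjective on objects and fully faithful. Its target is complete by Proposition \ref{describe}. So by Remark \ref{ffes}, $\eta$ is an equivalence if and only if $\mC$ is complete. This also identifies the essential image of $\chi$.

Finally, a map $g:\mC\to\mD$ with $\mD$ complete factors as $g'\eta$ with $g':\chi\mathrm L(\mC)\to\mD$, and $\mathrm L(g)$ is an equivalence if and only if $g'$ is. By Remark \ref{ffes}, this holds if and only if $g'$ is fully faithful and surjective on objects. Since $\eta$ has both properties, $g'$ has them if and only if $g$ does.
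\end{proof}

\section{A monoidal consequence}\label{mon}

In this section we apply Theorem \ref{main} in a larger universe, so that it covers large $\infty$-operads. The deduction is that of \cite[\S 7]{Heine}. The $\mO$-monoidal structures below are the relative tensor product on $\LMod_\mV(\PrL)$ and the tensor product of enriched $\infty$-categories.

\begin{corollary}\label{monoidal}
Let $\mO$ be a symmetric $\infty$-operad and $\mV$ an $\mO$-algebra in $\Alg(\PrL)$, for example a presentably $\mathbb E_{k+1}$-monoidal $\infty$-category with $\mO=\mathbb E_k$. Then $\chi$ restricts to a lax $\mO$-monoidal inclusion $\LMod_\mV(\PrL)\to\widehat{\mathsf{Cat}}{}_\infty^\mV$.
\end{corollary}

\begin{proof}
Let $\Enr$ be the $\infty$-category of pairs of an $\infty$-operad and a Gepner--Haugseng $\infty$-category enriched in it. By construction, the two $\mO$-monoidal $\infty$-categories are the pullbacks along $\mV$ of
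\[
\LMod(\PrL)^\otimes\to\Alg(\PrL)^\otimes\qquad\text{and}\qquad\Enr^\times\to\Op^\times ,
\]
where $\times$ denotes cartesian structures; see \cite[\S 3]{Hau} for the latter. The lax symmetric monoidal inclusion $\PrL\to\widehat{\mathsf{Cat}}_\infty$ induces an inclusion $\LMod(\PrL)^\otimes\to\omega\LMod^\times$ over $\Op^\times$.

Presentable actions are closed, so this inclusion lands in the full suboperad of enriched weak actions. By Theorem \ref{main} and Proposition \ref{table}, $\chi$ identifies that suboperad with $\Enr^\times$ over $\Op^\times$. Now pull back along $\mV$.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Barwick}
C.~Barwick.
\newblock From operator categories to higher operads.
\newblock {\em Geom. Topol.}, 22:1893--1959, 2018.

\bibitem{Blom}
T.~Blom.
\newblock On the straightening of every functor.
\newblock arXiv:2408.16539, 2024.

\bibitem{CH}
H.~Chu and R.~Haugseng.
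\newblock Enriched homotopy-coherent structures.
\newblock Preprint, 2023.

\bibitem{GH}
D.~Gepner and R.~Haugseng.
\newblock Enriched $\infty$-categories via non-symmetric $\infty$-operads.
\newblock {\em Adv. Math.}, 279:575--716, 2015.

\bibitem{GHN}
D.~Gepner, R.~Haugseng and T.~Nikolaus.
\newblock Lax colimits and free fibrations in $\infty$-categories.
\newblock {\em Doc. Math.}, 22:1225--1266, 2017.

\bibitem{Hau}
R.~Haugseng.
\newblock On the tensor product of enriched $\infty$-categories.
\newblock arXiv:2311.13362, 2023.

\bibitem{Heine}
H.~Heine.
\newblock An equivalence between enriched $\infty$-categories and $\infty$-categories with weak action.
\newblock {\em Adv. Math.}, 417:108941, 2023. arXiv:2009.02428.

\bibitem{HinichDK}
V.~Hinich.
\newblock Dwyer--Kan localization revisited.
\newblock {\em Homology Homotopy Appl.}, 18(1):27--48, 2016.

\bibitem{Hinich}
V.~Hinich.
\newblock Yoneda lemma for enriched $\infty$-categories.
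\newblock {\em Adv. Math.}, 367:107129, 2020.

\bibitem{JT}
A.~Joyal and M.~Tierney.
\newblock Quasi-categories vs Segal spaces.
\newblock {\em Contemp. Math.}, 431:277--326, 2007.

\bibitem{Juran}
B.~Juran.
\newblock On orthogonal factorization systems and double categories.
\newblock arXiv:2501.01363, 2025.

\bibitem{HTT}
J.~Lurie.
\newblock {\em Higher Topos Theory}.
\newblock Annals of Mathematics Studies 170, Princeton University Press, 2009.

\bibitem{HA}
J.~Lurie.
\newblock {\em Higher Algebra}.
\newblock Version of September 2017.

\bibitem{RZ}
D.~Reutter and M.~Zetto.
\newblock Enriched $\infty$-categories as marked module categories.
\newblock arXiv:2501.07697, 2025.

\bibitem{Rezk}
C.~Rezk.
\newblock A model for the homotopy theory of homotopy theory.
\newblock {\em Trans. Amer. Math. Soc.}, 353:973--1007, 2001.

\bibitem{Wood}
R.~J. Wood.
\newblock {\em Indicial methods for relative categories}.
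\newblock PhD thesis, Dalhousie University, 1976.

\end{thebibliography}

\end{document}
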